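\documentclass[a4paper,11pt]{llncs}
\usepackage[a4paper,margin=2.0cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\begin{document}
\title{Classifying and counting Taniguchi semifields with a rank argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
G\"olo\u{g}lu and K\"olsch classified the Taniguchi semifields of order $p^{2m}$ up to isotopy and estimated the number of classes. Their proof combines Zsigmondy primes, Sylow theory in the autotopism group and a long comparison of coefficients. We give a short proof by linear algebra. One component of the Taniguchi product is a determinant. A single $4\times4$ matrix shows that, up to scalars and field automorphisms, no other form of rank two can be extracted from the product. Isotopisms are therefore semilinear, and a few substitutions finish the classification. The proof includes the previously excluded case $(p,m)=(2,6)$, and we correct a misplaced exponent in the original statement.
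\end{abstract}

\section{Introduction}

A finite \textbf{pre-semifield} $\P=(V,+,\circ)$ is a finite-dimensional $\F_p$-vector space with a bi-additive multiplication that has no zero divisors. It is a \textbf{semifield} if the multiplication has an identity. An \textbf{isotopism} from $\P$ to $\P'=(V,+,\circ')$ is a triple $(N,L,M)$ of additive bijections of $V$ with
\[
N(z\circ w)=L(z)\circ' M(w)\qquad\text{for all }z,w\in V,
\]
and $\P,\P'$ are \textbf{isotopic} if such a triple exists. Every isotopy class of pre-semifields contains a semifield, and by a theorem of Albert~\cite{Albert} these classes correspond to the isomorphism classes of semifield planes; see also~\cite{Knuth}.

To measure the size of a family of semifields, one has to decide which of its members are isotopic. For the family of Taniguchi~\cite{Taniguchi}, this was done by G\"olo\u{g}lu and K\"olsch~\cite{GK}, with a method they had developed for commutative semifields~\cite{GKcomm}. They choose a primitive prime divisor of $p^m-1$ and identify a Sylow subgroup of the autotopism group for that prime, which requires the order of a centralizer. Conjugacy of Sylow subgroups then lets them replace an arbitrary isotopism by a semilinear one. An analysis of degrees and a system of eight equations complete their proof. K\"olsch~\cite{Kolsch} later placed the family in a more general construction, and Kaspers and Zhou~\cite{KZ} solved the corresponding problem for Taniguchi's APN functions. We know of no second proof of the classification in~\cite{GK}.

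The proof given here does not use the autotopism group. We compose the product with additive maps to $\F_{p^m}$ and determine which of the resulting forms have rank two. The use of such ranks in isotopy questions is not new. The coefficient matrix of a multiplication underlies the BEL-rank of Lavrauw and Sheekey~\cite{LS}. Nagy and Zhou~\cite{NZ} use ranks after extension of scalars as isotopy invariants, and show for a different family that isotopisms are monomial in the split coordinates. Our contribution is the observation that for Taniguchi semifields one small rank computation (Lemma~\ref{lem:key}) controls all isotopisms, together with the short deduction of the classification from it.

Section~\ref{sec:setup} fixes the notation and lists the evident isotopisms. Section~\ref{sec:rank} contains the rank argument. The classification is Theorem~\ref{thm:main} in Section~\ref{sec:isotopy}, and the count is Theorem~\ref{thm:count} in Section~\ref{sec:count}. Section~\ref{sec:comparison} compares our statement and proof with those of~\cite{GK}.

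\section{The setup}\label{sec:setup}

Let $F=\F_{p^m}$ and $V=F\times F$, and write $z=(x,y)$ and $w=(u,v)$ for elements of $V$. Let $q=p^k$ and $\overline q=p^{m-k}$ with $1\le k\le m-1$. For $\alpha\in F^*$ and $a,b\in F$, Taniguchi's product of $z$ and $w$ is
\[
\bigl((x^qu+\alpha xu^q)^{q^2}-a(x^qv-\alpha u^qy)^q-b(y^qv+\alpha yv^q),\ xv+yu\bigr).
\]
We replace $v$ by $-v$ and negate the second component. This gives the isotopic product $z\circ w=(f(z,w),g(z,w))$, where
\begin{align}
f(z,w)&=(x^qu+\alpha xu^q)^{q^2}+a(x^qv+\alpha yu^q)^q+b(y^qv+\alpha yv^q),\label{eq:f}\\
g(z,w)&=xv-yu.\nonumber
\end{align}
We denote $(V,+,\circ)$ by $T(q,\alpha,a,b)$. In~\cite{GK} this symbol stands for another isotope of Taniguchi's product with the same parameters, so the isotopy questions are identical. Our choice has two advantages: $g$ is the determinant form, and
\begin{equation}\label{eq:phi}
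f(z,w)=\phi(z,w)+\phi(w,\alpha z),\qquad\text{where}\quad
\phi(z,w)=(x^qu)^{q^2}+a(x^qv)^q+by^qv .
\end{equation}

The algebra $T(q,\alpha,a,b)$ is a pre-semifield exactly when Taniguchi's conditions hold:
\begin{itemize}
\item $-\alpha$ is not a $(q-1)$-st power in $F$, and
\item $P(X)=X^{q+1}+aX+b$ has no root in $F$ (in particular, $b\ne0$).
\end{itemize}
Indeed, for nonzero $z,w$ we have $g(z,w)=0$ if and only if $w=\mu z$ with $\mu\in F^*$. With $\nu=\mu+\alpha\mu^q$, the value $f(z,\mu z)=\phi(z,\nu z)$ is $(\nu x^{q+1})^{q^2}$ if $y=0$, and $\nu y^{q+1}P(\nu^{q-1}x^{q^2}/y)$ otherwise. The first condition says that $\nu$ is never zero. From now on we assume both conditions.

The following isotopisms come from substitutions. Part (c) and the normalization of $a$ below are from~\cite[Section 2]{GK}.

\begin{proposition}\label{prop:evident}
Let $\P=T(q,\alpha,a,b)$.
\begin{enumerate}[(a)]
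\item \emph{(Conjugation)} The map $(x,y)\mapsto(x^{p^t},y^{p^t})$ is an isomorphism from $\P$ to $T(q,\alpha^{p^t},a^{p^t},b^{p^t})$.
\item \emph{(Rescaling)} Let $\lambda,r,s\in F^*$, $D=\diag(r,s)$ and $\rho=s/(\lambda^{q-1}r^{q^2})$. Up to a nonzero constant factor in each component, $(Dz)\circ(\lambda Dw)$ is the product of $z$ and $w$ in $T(q,\lambda^{q-1}\alpha,\rho^qa,\rho^{q+1}b)$.
\item $\P$ is isotopic to a Taniguchi pre-semifield $T(\overline q,\overline\alpha,\overline a,\overline b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is clear. In (b), the substitution multiplies $g$ by $\lambda rs$. It replaces $\alpha$ by $\lambda^{q-1}\alpha$ in the three brackets of~\eqref{eq:f} and multiplies them by $\lambda r^{q+1}$, $\lambda r^qs$ and $\lambda s^{q+1}$. Now divide the first component by $(\lambda r^{q+1})^{q^2}$.

For (c), put $\overline\alpha=\alpha^{-\overline q}$, and let $A,B,C$ be the three brackets of~\eqref{eq:f} formed with $\overline q,\overline\alpha$ in place of $q,\alpha$. The exchange $x\leftrightarrow y$, $u\leftrightarrow v$ turns $g$ into $-g$ and $f$ into
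\[
(\alpha C^q)^{q^2}+a(\alpha B^q)^q+b\alpha A^q
=b\alpha\bigl(A^{\overline q^2}+\overline aB^{\overline q}+\overline bC\bigr)^{q^3},
\]
where $\overline a^{\,q^3}=a\alpha^{q-1}/b$ and $\overline b^{\,q^3}=\alpha^{q^2-1}/b$. The new parameters satisfy Taniguchi's conditions because isotopy preserves the absence of zero divisors.\qed
\end{proof}

We call $T(q,\alpha,a,b)$ and $T(q,\alpha',a',b')$ \textbf{related} if
\begin{equation}\label{eq:related}
(\alpha',a',b')=(\lambda^{q-1}\alpha^{p^t},\ \rho^qa^{p^t},\ \rho^{q+1}b^{p^t})
\qquad\text{for some }\lambda,\rho\in F^*\text{ and }0\le t\le m-1.
\end{equation}
This is an equivalence relation, and related pre-semifields are isotopic by (a) and (b). In particular, one can always arrange that $a\in\{0,1\}$. Our task is to prove the converse for $k\neq m/2$, which is the range treated in~\cite{GK}.

\section{Linear algebraic preliminaries}\label{sec:rank}

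Every additive map $F\to F$ is uniquely of the form $X\mapsto\sum_{i\in\Z/m\Z}c_iX^{p^i}$. So the $2m$ functions $x^{p^i},y^{p^i}$ are a basis of the $F$-space of additive maps $V\to F$. Likewise, every bi-additive map $h\colon V\times V\to F$, or \textbf{form} for short, is a unique $F$-linear combination of the monomials
\[
\xi^{p^i}\eta^{p^j},\qquad \xi\in\{x,y\},\quad\eta\in\{u,v\},\quad i,j\in\Z/m\Z.
\]
We say that this monomial has \textbf{type} $\xi\eta$ and \textbf{shift} $i-j\in\Z/m\Z$. The coefficients of $h$ make up a $2m\times2m$ matrix over $F$, with rows indexed by the $\xi^{p^i}$ and columns by the $\eta^{p^j}$. The \textbf{rank} of $h$ is the rank of this matrix. For example, $g$ has rank two.

\begin{lemma}\label{lem:basic}
Let $h$ be a form and let $L,M$ be additive bijections of $V$.
\begin{enumerate}[(a)]
\item The forms $h(Lz,Mw)$ and $ch^{p^i}$, $c\in F^*$, have the same rank as $h$.
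\item Let $L,M$ be $F$-linear and let $K\colon F\to F$ be additive. If all monomials of $h$ have shift $j$, then so do all monomials of $K(h(Lz,Mw))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Composition with $L$ or $M$ is an $F$-linear bijection of the space of additive maps $V\to F$, so it multiplies the coefficient matrix by an invertible matrix. Taking $p^i$-th powers permutes the rows and columns and applies a field automorphism to the entries. This proves (a). For (b), note that neither $F$-linear substitutions nor $p^i$-th powers change shifts.\qed
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $f,g$ be the components of $T(q,\alpha,a,b)$, where $k\ne m/2$. If the form
\[
h=\sum_{i\in\Z/m\Z}\bigl(c_if^{p^i}+e_ig^{p^i}\bigr),\qquad c_i,e_i\in F,
\]
has rank two, then $h=eg^{p^t}$ for some $e\in F^*$ and some $t$.
\end{lemma}
\begin{proof}
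Suppose that some $c_i$ is nonzero. By Lemma~\ref{lem:basic}(a) we may assume $c_0=1$. Write $x_j=x^{q^j}$, and similarly for $y,u,v$. Then
\[
f=x_3u_2+a\,x_2v_1+b\,y_1v_0+\alpha^{q^2}x_2u_3+a\alpha^q\,y_1u_2+b\alpha\,y_0v_1,
\qquad g=x_0v_0-y_0u_0.
\]
These eight monomials have the following types and shifts:
\[
xu\colon\ k,\,-k;\qquad yv\colon\ k,\,-k;\qquad xv\colon\ k,\,0;\qquad yu\colon\ -k,\,0.
\]
Since $0,k,-k$ are distinct modulo $m$, no two of them agree in both type and shift. Hence the terms with $i\ne0$ contribute nothing to their coefficients in $h$. Moreover, a monomial whose type and shift are not in the list does not occur in $h$. The coefficient matrix of $h$ therefore has the submatrix
\[
\begin{array}{c|cccc}
 & \ v_0\ & \ u_2\ & \ v_1\ & \ u_3\ \\ \hline
y_0\ & 0 & 0 & b\alpha & -\varepsilon\\
x_2\ & 0 & 0 & a & \alpha^{q^2}\\
y_1\ & b & a\alpha^q & 0 & 0\\
x_3\ & \varepsilon & 1 & 0 & 0
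\end{array}
\qquad\qquad
\varepsilon=\begin{cases}e_0&\text{if }3k\equiv0\pmod m,\\ 0&\text{otherwise.}\end{cases}
\]
Here the zeros belong to monomials of type $xu$ or $yv$ with shift $0$, of type $xv$ with shift $2k$, or of type $yu$ with shift $-2k$. The monomials $x_3v_0$ and $y_0u_3$ have shifts $3k$ and $-3k$. They can occur only if $3k\equiv0$, and then they are the two monomials of $g$.

Both off-diagonal $2\times2$ blocks are nonzero. As $h$ has rank two, both are singular:
\[
b\alpha^{1+q^2}=-a\varepsilon,\qquad b=a\alpha^q\varepsilon.
\]
Since $b\ne0$, we get $\varepsilon\ne0$, so $X\mapsto X^q$ has order three on $F$. Eliminating $a\varepsilon$ gives $(-\alpha)^{1+q+q^2}=1$. By Hilbert's Theorem 90, $-\alpha$ is a $(q-1)$-st power, a contradiction.

Thus all $c_i$ vanish. The matrix of $h$ is now block diagonal with blocks $\left(\begin{smallmatrix}0&e_i\\-e_i&0\end{smallmatrix}\right)$, so exactly one $e_i$ is nonzero.\qed
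\end{proof}

For the rest of this section and the next, let
\[
\P=T(q,\alpha,a,b),\qquad \P'=T(q',\alpha',a',b'),\qquad q=p^k,\quad q'=p^{k'},\quad k\ne m/2.
\]
We allow $k'=m/2$. The forms~\eqref{eq:f} and~\eqref{eq:phi} of $\P'$ are written $f'$ and $\phi'$. The second component is $g$ in both pre-semifields.

\begin{proposition}\label{prop:linear}
Suppose that $\P$ and $\P'$ are isotopic. After conjugating $\P$ and rescaling $\P'$, there are $L\in\GL(2,F)$ and additive maps $N_1,N_2\colon F\to F$ such that
\begin{equation}\label{eq:linear}
f'(Lz,Lw)=N_1(f(z,w))+N_2(g(z,w))\qquad\text{for all }z,w\in V.
\end{equation}
\end{proposition}
\begin{proof}
An isotopism $(N,L,M)$ gives additive maps $N_1,\dots,N_4\colon F\to F$ with
\[
f'(Lz,Mw)=N_1(f)+N_2(g),\qquad g(Lz,Mw)=N_3(f)+N_4(g),
\]
where $f,g$ on the right are evaluated at $(z,w)$. The form $g(Lz,Mw)$ has rank two by Lemma~\ref{lem:basic}(a), so it equals $eg(z,w)^{p^t}$ by Lemma~\ref{lem:key}. Conjugating $\P$ by the $p^t$-th power map, we may assume
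\[
g(Lz,Mw)=e\,g(z,w).
\]
The form $g$ is $F$-bilinear and nondegenerate, and $L,M$ are onto. For $\mu\in F$ we have $g(L(\mu z),Mw)=e\mu\,g(z,w)=g(\mu Lz,Mw)$, so $L$ is $F$-linear. Then $g(Lz,Lw)=\det(L)\,g(z,w)$, and so $M=\lambda L$ with $\lambda=e/\det(L)$. Rescaling $\P'$ with this $\lambda$ and $r=s=1$ removes the factor $\lambda$, and only multiplies $N_1,N_2$ by a constant.\qed
\end{proof}

\section{Deciding isotopy of Taniguchi semifields}\label{sec:isotopy}

It remains to solve~\eqref{eq:linear}.

\begin{proposition}\label{prop:solve}
Suppose that~\eqref{eq:linear} holds. Then $k'\equiv\pm k\pmod m$, and if $k'=k$, then $\P$ and $\P'$ are related.
\end{proposition}
\begin{proof}
The forms $\phi(z,w)$, $\phi(w,\alpha z)$ and $g(z,w)$ have shifts $k$, $-k$ and $0$. By Lemma~\ref{lem:basic}(b), the right side of~\eqref{eq:linear} involves only these shifts. The left side is nonzero and involves only the shifts $\pm k'\not\equiv0$. Hence $k'\equiv\pm k$.

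Let $k'=k$. The parts of~\eqref{eq:linear} with shifts $k$ and $-k$ are
\begin{equation}\label{eq:half}
\phi'(Lz,Lw)=N_1(\phi(z,w))
\end{equation}
and $\phi'(Lw,\alpha'Lz)=N_1(\phi(w,\alpha z))$. By~\eqref{eq:half}, the last expression equals $\phi'(Lw,\alpha Lz)$. So $\phi'(Lw,(\alpha'-\alpha)Lz)$ vanishes identically, which forces $\alpha'=\alpha$.

Write $L(x,y)=(r_1x+r_2y,\,s_1x+s_2y)$. At $z=(0,1)$, $w=(u,0)$ we have $\phi(z,w)=0$, so~\eqref{eq:half} reads
\[
(r_2^qr_1u)^{q^2}+a'(r_2^qs_1u)^q+b's_2^qs_1u=0\qquad\text{for all }u\in F.
\]
The maps $u,u^q,u^{q^2}$ are distinct automorphisms, so $r_1r_2=a'r_2s_1=s_1s_2=0$. As $L$ is invertible, either $L$ is diagonal, or $L$ is antidiagonal and $a'=0$. We rescale $\P'$ with $\lambda=1$ to absorb a diagonal factor of $L$. This changes neither $\alpha'$ nor the vanishing of $a'$, and it leaves two cases.

\emph{Case 1: $L$ is the identity.} Taking $z=(1,0)$, $w=(u,0)$ in~\eqref{eq:half} shows that $N_1$ is the identity. Thus $\phi'=\phi$, and $(\alpha',a',b')=(\alpha,a,b)$.

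\emph{Case 2: $L(x,y)=(y,x)$ and $a'=0$.} Now~\eqref{eq:half} is
\[
(y^qv)^{q^2}+b'x^qu=N_1\bigl((x^qu)^{q^2}+a(x^qv)^q+by^qv\bigr).
\]
Taking $z=(0,1)$ gives $N_1(X)=(X/b)^{q^2}$. Taking $z=(1,0)$, with $w=(0,1)$ and then $w=(1,0)$, gives $a=0$ and $b'=b^{-q^2}$. So~\eqref{eq:related} holds with $t=k$, $\lambda=\alpha^{-1}$ and $\rho=b^{-q}$.\qed
\end{proof}

We obtain the classification of G\"olo\u{g}lu and K\"olsch. The position of the exponent $p^t$ in (c) is discussed in Section~\ref{sec:comparison}.

\begin{theorem}\label{thm:main}
Let $\P=T(q,\alpha,a,b)$ and $\P'=T(q',\alpha',a',b')$ be Taniguchi pre-semifields of order $p^{2m}$, where $q=p^k$, $q'=p^{k'}$, $k\neq m/2$ and $a,a'\in\{0,1\}$.
\begin{enumerate}[(a)]
\item If $k'\not\equiv\pm k\pmod m$, then $\P$ and $\P'$ are not isotopic.
\item If $k'\equiv-k\pmod m$, then for any given $\alpha',a',b'$ one can choose $\alpha,a,b$ so that $\P$ and $\P'$ are isotopic.
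\item If $k'=k$, then $\P$ and $\P'$ are isotopic if and only if, for some $0\le t\le m-1$, the element $\alpha^{p^t}/\alpha'$ is a $(q-1)$-st power in $F^*$ and either
\begin{itemize}
\item $a=a'=0$ and $b^{p^t}/b'$ is a $(q+1)$-st power in $F^*$, or
\item $a=a'=1$ and $b^{p^t}=b'$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Propositions~\ref{prop:linear} and~\ref{prop:solve}. Part (b) is Proposition~\ref{prop:evident}(c) applied to $\P'$, followed by a rescaling to get $a\in\{0,1\}$. If $k'=k$, the three propositions show that $\P$ and $\P'$ are isotopic if and only if they are related. For $a,a'\in\{0,1\}$, the equation $a'=\rho^qa^{p^t}$ in~\eqref{eq:related} means that $a=a'=0$ with $\rho$ arbitrary, or that $a=a'=1$ and $\rho=1$. This is (c).\qed
\end{proof}

\section{Counting the isotopy classes}\label{sec:count}

Put $d=\gcd(k,m)$ and $l=m/d$. As in~\cite{GK}, we need the number of permitted values of $b$ when $a=1$.

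\begin{theorem}[{Bluher~\cite[Theorem 5.6]{Bluher}}]\label{thm:bluher}
The number of $b\in F$ for which $X^{q+1}+X+b$ has no root in $F$ is
\[
n_1=\frac{p^{m+d}+\delta}{2(p^d+1)},\qquad
\delta=\begin{cases}-p^d&\text{if $l$ is even,}\\ -1&\text{if $l$ and $p$ are odd,}\\ p^d&\text{if $l$ is odd and $p=2$.}\end{cases}
\]
\end{theorem}

We also set $n_0=\gcd(q+1,p^m-1)-1$. By the standard formula for this greatest common divisor, $n_0$ equals $p^d$, $1$ and $0$, respectively, in the three cases above.

\begin{theorem}\label{thm:count}
For $k\neq m/2$ and $a\in\{0,1\}$, let $N_T(p,k,m,a)$ be the number of isotopy classes of Taniguchi pre-semifields $T(p^k,\alpha,a,b)$ of order $p^{2m}$. Then
\[
(p^d-2)\,n_a/m\ \le\ N_T(p,k,m,a)\ \le\ (p^d-2)\,n_a .
\]
The number of classes for all $k\ne m/2$ together is
\[
N_T(p,m)=\sum_{1\le k<m/2}\bigl(N_T(p,k,m,0)+N_T(p,k,m,1)\bigr).
\]
If $m\ge3$ and $s$ is the largest divisor of $m$ with $s<m/2$, then
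\[
\frac{(p^s-2)(p^m-1)}{3m}\ \le\ N_T(p,m)\ \le\ \frac m2\,p^{m+s}.
\]
\end{theorem}
\begin{proof}
The $(q-1)$-st powers have $p^d-1$ cosets in $F^*$, and $\alpha$ may lie in any of them except that of $-1$. If $a=1$, there are $n_1$ permitted values of $b$. If $a=0$, then $b$ may lie in any coset of the $(q+1)$-st powers except that of $-1$, which leaves $n_0$ cosets. By Theorem~\ref{thm:main}(c), the isotopy classes are the orbits of $\Gal(F/\F_p)$ on the resulting set of $(p^d-2)n_a$ pairs. Each orbit has between $1$ and $m$ elements, which gives the first claim.

By Theorem~\ref{thm:main}, every class has a representative with $k<m/2$ and $a\in\{0,1\}$, and these two parameters are determined by the class. This gives the sum. For the last lower bound, take the term with $k=s$, $a=1$ and use $n_1\ge(p^m-1)/3$. For the upper bound, note that $k<m/2$ implies $d\le s\le m/3$, and hence $n_0+n_1\le p^d+(p^m+1)/2\le p^m$.\qed
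\end{proof}

\section{Comparison with the original proof and conclusion}\label{sec:comparison}

The proof of Theorem~\ref{thm:main} uses only linearized polynomials, matrix rank and Hilbert's Theorem 90. Lemma~\ref{lem:key} replaces the primitive prime divisor, the normalizer and centralizer computations, and the Sylow argument of~\cite{GK}. Since no primitive divisor is needed, the case $(p,m)=(2,6)$ is included. The determinant form makes $M$ a scalar multiple of $L$, and the identity~\eqref{eq:phi} separates $\alpha$ from $a$ and $b$. This is why no system of equations has to be solved. The argument also applies to every isotopism, whereas the Sylow method produces one isotopism of a convenient shape. For $k'=k\ne m/2$, it shows that $L$ is always semilinear with a diagonal or antidiagonal matrix.

Our results differ from the arXiv text of~\cite{GK} in two details, neither of which affects the count.

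First, the criterion is stated there with $\alpha^{p^t}/\alpha'$ as above, but with $b'^{p^t}/b$ and $b=b'^{p^t}$ in the conditions on $b$. This is a slip in the statement: the computation in~\cite[Section 4]{GK} produces $b'^{p^{m-t}}/b$, which agrees with Theorem~\ref{thm:main}. The correction is necessary. Take $m=9$ and $k=3$, let $-\alpha$ generate $F^*$, and choose a permitted $b\notin\F_{p^3}$ for $a=1$, which is possible since $n_1>p^3$. Then $T(q,\alpha,1,b)$ and $T(q,\alpha^p,1,b^p)$ are isomorphic. However, $b=(b^p)^{p^t}$ forces $t=8$, and $\alpha^{p^8}/\alpha^p$ is not a $(q-1)$-st power, because $p^3-1$ does not divide $p^8-p$.

Second, only diagonal isotopisms appear in~\cite[Section 4]{GK}, but Case 2 of Proposition~\ref{prop:solve} does occur. If $4k\equiv0\pmod m$, the exchange $x\leftrightarrow y$, $u\leftrightarrow v$ gives an isotopism from $T(q,\alpha,0,b)$ to $T(q,\alpha,0,b^{-q^2})$. As we saw, these two pre-semifields are related anyway.

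Like~\cite{GK}, we have not classified the members with $k=m/2$ among themselves. In that case the shifts $k$ and $-k$ coincide, and our arguments no longer apply.

\end{document}
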